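# Raising the degree of a possible counterexample to the plane Jacobian Conjecture from 125 to 160

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every counterexample $(P,Q)$ to the plane Jacobian Conjecture satisfies $\max\{\deg P,\deg Q\}\ge160$. The previous bound was $125$. We discard all remaining entries of the known list of possible counterexamples of degree at most $150$, as well as three infinite families.

## 1. Introduction

The plane Jacobian Conjecture [K] asserts that, over a field $K$ of characteristic zero, two polynomials with $[P,Q]:=P_xQ_y-P_yQ_x\in K^\times$ generate $K[x,y]$.

Moh [M] treated the degrees up to $100$. Building on [H], [GGV1] and [GGV2], Guccione, Guccione, Horruitiner and Valqui listed in [GGHV1] the $34$ possible shapes of a counterexample of degree at most $150$. In [GGHV3] they showed that below $125$ only one shape survives, with degrees $(72,108)$. Several exclusions of this pair appeared in 2026; Rychlik [R] gives a proof by hand and an account of the others. The resulting bound is $125$, and we raise it to $160$.

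Each entry of the list records one path in the tree of Puiseux roots of $P$, and we work with the whole tree. Our main tool is a relation between the residues of a fractional power of $P$ at the ends of this tree (Proposition 6.1). We also use an upper bound for the intersection number, which combines the formulas of [X] and [GGHV2] with a local estimate from [R].

Section 2 contains the main theorem and the list of cases, and Section 3 describes the tree. In Section 4 we discard five cases by counting multiplicities, and we extend the list to degree $159$. Sections 5 and 6 treat the cases that yield to the intersection number and to residues. One case is discarded by a symmetry in Section 7. For the last three we solve, in Section 8, systems of equations like those of [GGV3] and [GGHV3].

We rely on the computer-generated list of [GGHV1] and on [GGHV3]. The new computations can be checked by hand. The conjecture itself remains open. In particular, our methods do not discard the family $F_1$ of [GGHV1], which has a member of degree $160$.

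## 2. The list of cases

**Theorem 2.1.** *If $(P,Q)$ is a counterexample to the plane Jacobian Conjecture, then $\max\{\deg P,\deg Q\}\ge 160$.*

We may take $K=\mathbb C$. We use the following known results.

1. If there is a counterexample of degree at most $M$, then there is one of degree at most $M$ of the following form. The supports of $P$ and $Q$ contain $mA_0$ and $nA_0$, and lie in the rectangles spanned by these points and the origin. Here $1<m<n$ are coprime, $A_0=(a,b)$, $0<a<b$ and $a+b\ge16$. See [H], [GGV1] and [N, Lemma 2.2].
2. If $M\le150$, the pair can be chosen with one of the $34$ chains of corners in [GGHV1, Sections 5 and 6].
3. Ten of these chains have degree less than $125$. All of them except Case 1 below are impossible [GGHV3].

The other $24$ chains are Cases 2–23. Cases 7 and 21 occur twice in [GGHV1], once for each order of $m$ and $n$. Case 24 comes from Proposition 4.3. The numbers $\kappa$ are defined in Section 3.

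| Case | Degree | Chain | $(m,n)$ | $\kappa$ at the branchings | Discarded in |
|---|---|---|---|---|---|
|1|108|(8,28), (11/4,7)|(2,3)|3/4|[R], 5.3|
|2|125|(5,20), (7/5,2)|(3,5)|4/5|6.3|
|3|126|(7,35), (19/7,5)|(2,3)|3/7|7.1|
|4|126|(12,30), (16/3,10), (11/6,3)|(2,3)|1/3, 3/2|4.1|
|5|128|(8,24), (14/4,6), (19/8,3)|(3,4)|3/8, 1/2|6.4|
|6|132|(11,33), (19/4,8)|(2,3)|3/11|5.3|
|7|135|(9,36), (17/9,4)|(2,3)|7/9|5.3|
|8|135|(9,36), (9,24), (11/3,8)|(2,3)|1/9, 2/3|4.2|
|9|135|(12,33), (11/3,8)|(2,3)|2/3|6.5|
|10|140|(7,21), (11/7,2)|(3,5)|5/7|6.3|
|11|140|(7,21), (13/7,3)|(2,5)|5/7|8.1|
|12|144|(8,28), (7/4,3)|(3,4)|3/4|6.4|
|13|144|(8,40), (8,28), (11/4,7)|(2,3)|1/8, 3/4|4.2|
|14|144|(12,36), (12,33), (11/3,8)|(2,3)|1/12, 2/3|6.5|
|15|144|(12,36), (9,24), (11/3,8)|(2,3)|1/4, 2/3|5.3|
|16|144|(12,36), (21/4,9), (19/4,8)|(2,3)|1/4, 2/3|5.3|
|17|144|(12,36), (21/4,9), (12/4,5)|(2,3)|1/4, 7/3|8.3|
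|18|144|(12,36), (12,30), (16/3,10), (11/6,3)|(2,3)|1/12, 1/3, 3/2|4.1|
|19|147|(6,15), (7/3,4)|(2,7)|2/3|6.3|
|20|147|(6,15), (8/3,5)|(3,7)|2/3|8.2|
|21|147|(7,42), (13/7,6)|(2,3)|6/7|5.3|
|22|150|(10,40), (16/5,6), (23/10,3)|(2,3)|2/5, 1/2|6.4|
|23|150|(10,40), (18/5,8), (8/5,3)|(2,3)|2/5, 3/2|4.1|
|24|156|(13,39), (25/13,3)|(2,3)|9/13|5.3|

Theorem 2.1 follows from Proposition 4.3 and the propositions in the last column. Throughout, $\doteq$ means equality up to a nonzero constant factor, and the coefficients of $P$ and $Q$ at $mA_0$ and $nA_0$ are $1$.

## 3. Discs and corners

This section reformulates material from [M], [H], [GGV1] and [GGV2]. We include proofs because we need the statements on all branches of the tree.

Let $\eta$ be a Puiseux polynomial in $x$ with exponents greater than $j$. The *disc* $D=\{y:\deg_x(y-\eta)\le j\}$ defines the valuation
$$v_D\Big(\sum f_i(x)(y-\eta)^i\Big)=\max(\deg f_i+ij).$$
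The least common denominator $l$ of the exponents of $\eta$ is the number of conjugates of $D$. For rational $j$ and $H\in\mathbb C[x,y]$, write
$$H(x,\eta+zx^j)=x^{v_D(H)}H_D(z)+\text{lower terms}.$$
The exponents occurring in $H_D$ are congruent modulo the denominator of $lj$. We have
$$[x^\alpha p(z),x^\beta q(z)]=x^{\alpha+\beta-1-j}(\alpha pq'-\beta p'q).\tag{3.1}$$

After the substitution $x\mapsto x+y$, both $P$ and $Q$ are monic in $y$. Start at the disc $\deg y\le1$ and follow the roots of $P$ as $j$ decreases. As long as $v_D(P)>0$ and $v_D(P)+v_D(Q)>1+j$, formula (3.1) gives
$$v_D(P)=m\lambda,\quad v_D(Q)=n\lambda,\quad P_D=r^m,\quad Q_D=r^n,\qquad r\in\mathbb C[z].$$
Put $\kappa=(1+j)/\lambda$. We stop at a *major end*, where $\kappa=m+n$, or at a *minor end*, where $\lambda=0$.

A disc other than an end is a *branching* if $r$ has at least two distinct roots. The branchings divide the tree into *edges*. On an edge $\lambda=a/l+bj$ with $a,b\in\mathbb Z$, and $b$ is the multiplicity of the corresponding root at the preceding branching. We call $(a/l,b)$ the *corner* of the edge, and call it *primitive* if $\gcd(a,b)=1$.

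Put $\delta=lb-a=l\lambda(b\kappa-1)$. The edge is *major* if $\delta>0$ and *minor* if $\delta<0$. As we descend, $\kappa$ increases on major edges and decreases on minor edges. All edges below a minor edge are minor.

Two edges leave the initial disc. One has corner $A_0=(a,b)$ and the other has corner $(b,a)$. The second edge, with everything below it, is called the *top*. The valuations are intrinsic, so we describe the first part of the tree in the original coordinates $(x,y)$, and the top in the coordinates $(y,x)$.

A chain in the table is the sequence of corners of consecutive major edges. After an affine change of $y$, the centres along the chain have no constant term and have leading coefficient $1$.

**Lemma 3.1.** *At a major end $mP_DQ_D'-nP_D'Q_D\in\mathbb C^\times$, so $P_D$ is separable. Moreover*
$$l\lambda=\frac{\delta}{(m+n)b-1}\in\tfrac1m\mathbb Z\cup\tfrac1n\mathbb Z.\tag{3.2}$$
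*In particular $\delta>b$ and $l>1$.*

*Proof.* The first claim is (3.1), and the equality in (3.2) follows from $\kappa=m+n$. One of $P_D(0)$ and $Q_D(0)$ is nonzero, so $m\lambda=\deg P(x,\eta)$ or $n\lambda=\deg Q(x,\eta)$. This proves (3.2), and hence $n\delta>nb$. Since $a>0$, we get $l>1$. ∎

Let $D$ be a disc of the tree with rational $j$ that is not an end. Suppose the bracket of the leading forms of $P$ and $Q-\phi(P)$ vanishes. By (3.1), the second is then a multiple of a rational power of the first, and we can subtract that power of $P$. After finitely many steps we obtain a Puiseux polynomial $\phi$, with exponents greater than $\kappa/m-1$, and $f\in\mathbb C(z)$ such that
$$Q-\phi(P)\doteq x^{(\kappa-m)\lambda}r^{-m}f+\text{lower terms},\qquad f'-\kappa f\,r'/r=1.\tag{3.3}$$
The second equation says that $(fr^{-\kappa})'=r^{-\kappa}$.

**Lemma 3.2.** *At a branching, let $r$ have degree $b$ and multiplicities $b_i$.*

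1. *If $\kappa>0$, then $f$ is a polynomial of degree $\kappa b$ vanishing at all roots of $r$. No $\kappa b_i$ equals $1$, some $\kappa b_i$ exceeds $1$, and some $\kappa b_i$ is not an integer.*
2. *If $\kappa<0$, then some $\kappa b_i$ is an integer.*

*Proof.* By (3.3), $f$ has no poles outside the roots of $r$. Its order at the $i$-th root is either $1$, with $\kappa b_i\ne1$, or $\kappa b_i\le0$. Its degree is $1$ or $\kappa b$. If it vanishes at all the roots, then $\kappa b=\deg f\ge2$. This proves (2).

It also proves (1), apart from the last claim, since $r$ has at most $\kappa b$ distinct roots. If all $\kappa b_i$ were integers, $fr^{-\kappa}$ would be a rational function of degree $\sum(\kappa b_i-1)\le\kappa b-2$. But its ramification index at infinity would be $\kappa b-1$. ∎

**Lemma 3.3.** *A minor end has $j<-1$, its centre has no term in $x^{-1}$, and it contains no polynomial. No minor edge ends at a branching with $j\ge-1$.*

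*Proof.* We have $j\le-1$, and (3.1) excludes equality. The form $Q\,dP-[P,Q]\,y\,dx$ is exact. On $y=\eta$ both $P$ and $Q$ are bounded, so $Q\,dP$ has no residue, and hence neither has $\eta\,dx$ (compare [R, Section 5]). A polynomial in the disc would give a curve on which $P$ and $Q$ are constant.

A branching with $j>-1$ is excluded by Lemma 3.2(1). One with $j=-1$ would produce minor ends with different coefficients of $x^{-1}$. ∎

Let $D$ be a branching at the lower end of a major edge, and let $\operatorname{den}(D)$ be the denominator of $\kappa(D)$. By Lemma 3.2, $\operatorname{den}(D)>1$. Let $U(D)$ be the connected component of $\{\lambda>0,\ \kappa<\kappa(D)\}$ that contains this edge. It contains the top, apart from its ends, and it meets every edge leaving an earlier branching.

**Lemma 3.4.**

1. *If an edge with corner $(a/l,b)$ meets $U(D)$, then $\operatorname{den}(D)$ divides $a$ and $b$. Consequently $\operatorname{den}(D_0)\nmid\operatorname{den}(D)$ for every branching $D_0$ above $D$.*
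2. *If an edge leaving $D$ has a primitive corner, then the exponents of $\phi$ lie in $\frac1m\mathbb Z$, and every major edge leaving $D$ goes to an end.*

*Proof.* For a disc $E$ of the tree with $\lambda>0$, let $E_*$ be the restriction of $v_E/v_E(P)$ to $\mathbb C(P,Q)$. By (3.3), $E_*$ is the valuation of the disc in the $Q$-line with centre $\phi_E(P)$ and exponent $\kappa(E)/m-1$. Such valuations form a tree [FJ], and $E\mapsto E_*$ is continuous.

Take a component of $\{\kappa<\kappa(D)\}$ adjacent to $D$. Its image is connected, avoids $D_*$, and approaches $D_*$ through smaller discs. So it lies in one open subdisc
$$Q=\phi(P)+cP^{\kappa(D)/m-1}+\text{lower terms}.\tag{3.4}$$
For $U(D)$ we have $c\doteq(fr^{-\kappa})(\infty)\ne0$.

Now let $E$ have irrational $j$ and corner $(a/l,b)$. The values of $v_E$ lie in $\frac1l\mathbb Z+j\mathbb Z$, and the value group of $E_*$ contains every exponent $\epsilon$ of its centre. Hence $m\epsilon a$ and $m\epsilon b$ are integers. Taking $\epsilon=\kappa(D)/m-1$ proves the first claim of (1), and the second follows from Lemma 3.2(1).

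Taking $E$ close to $D$ on the primitive edge proves the first claim of (2). If a major edge leaving $D$ ended at a branching $D'$, the primitive edge would meet $U(D')$, contrary to (1). ∎

**Lemma 3.5.** *Let $(a,b)$ be the corner of a major edge with $l=1$, and let $d=\gcd(a,b)$. Then $d\ge3$.*

*If $d$ is $4$ or a prime, the edge ends at a branching with $j=-\sigma/\rho$ and $\theta:=1/\kappa=d/\mu$, both in lowest terms. There are integers $0\le b_0<a_0<\theta$ with $b_0\equiv b\pmod\rho$ and*
$$\frac{a-\theta}{b-\theta}=\frac{\theta-a_0}{\theta-b_0}=\frac\sigma\rho.\tag{3.5}$$

*If $d$ is prime, some $b_1\le b/\rho$ satisfies (3.2) with $\delta=(\rho-\sigma)(b_1-\theta)>0$. If $d=3$, then $b\in\{3a-3,\,3a-6\}$.*

*Proof.* Descend along major edges with $l=1$ as long as possible. By Lemmas 3.1 and 3.2 we reach a branching $D$ with $j=-\sigma/\rho\in(-1,0)$ at which the root $0$ is not major. Let $b_0\ge0$ be its multiplicity, and put $a_0=\lambda-b_0j\in\mathbb Z$. Since $\lambda=\theta(1+j)$, we get the second equality in (3.5) and $b_0<a_0<\theta$. A major root of multiplicity $b_1$ has $\delta=(\rho-\sigma)(b_1-\theta)$. Also $\operatorname{den}(D)\mid d$.

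If $\operatorname{den}(D)=2$, then $\theta=2$, $j=-1/2$ and $\delta<b_1$. So another branching follows, and by Lemma 3.4 its denominator is an odd divisor of $d$. Hence $d\ge3$, and $\operatorname{den}(D)=d$ when $d$ is $4$ or a prime. Lemma 3.4 then shows that $D$ is the first branching, and that no other follows on a major edge if $d$ is prime.

For $d=3$, the inequality $\delta>b_1$ gives $\rho-\sigma\ge2$. By (3.5), $\sigma/\rho=1/3$ and $\theta\in\{3/2,3\}$. ∎

**Remark 3.6 (the top).** Suppose $A_0=(k,k(e+1))$, and that the denominators along the chain have least common multiple $k$. By Lemma 3.4 the top does not branch, and its end has $j=-e-1$. So there is $X=x-\sum_{i=0}^ea_iy^{-i}$ such that, with $s=1/y$ and $t=Xy^{e+1}$,
$$P,Q\in\mathbb C[s,t],\qquad [P,Q]_{s,t}\doteq s^{e-1}.\tag{3.6}$$
This covers every $A_0$ in the table except $(6,15)$, $(8,28)$ and $(12,33)$.

For $(6,15)$ and $(8,28)$, a branching in the top has two roots, both of multiplicity $3$ or both of multiplicity $4$, respectively. Thus $2j\in\mathbb Z$. Lemmas 3.2(2) and 3.3 leave the following possibilities.

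- For $(6,15)$: one end with $j=-5/2$, or a branching at $j=-2$ followed by two ends with $j=-3$.
- For $(8,28)$: one end with $j=-7/2$, or a branching at $j=-3$ followed by two ends with $j=-4$.

## 4. Counting multiplicities

**Proposition 4.1 (Cases 4, 18 and 23).** *These cases are impossible.*

*Proof.* The last branching has $\kappa=3/2$. So all its roots are major, and by Lemma 3.4(2) they satisfy (3.2). Consider any root in Case 23, or a nonzero root in Cases 4 and 18. If its multiplicity is $b$, then $b\le5$ and $\delta=3b-2$, so (3.2) forces $b=3$.

In Case 23 this contradicts $\deg r=8$. In the other cases $\deg r=10$ and the nonzero roots occur in pairs. So $0$ is a root of multiplicity $4$. It has $\delta=5$, which violates (3.2). ∎

**Proposition 4.2 (Cases 8 and 13).** *These cases are impossible.*

*Proof.* At the branching $j=0$, the roots outside the chain have total multiplicity $12$. By Lemma 3.4, their corners are among $(8,4)$, $(8,8)$, $(8,12)$ in Case 13, and among $(9,3)$, $(9,6)$, $(9,9)$, $(9,12)$ in Case 8.

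Lemma 3.2 excludes $(8,8)$ and $(9,9)$, and Lemma 3.5 excludes $(9,12)$. For $(8,12)$, Lemma 3.5 gives a branching with $\kappa=1/4$. It lies in $U(D)$ for the last branching $D$ of the chain, so its multiplicities are divisible by $4$. This contradicts Lemma 3.2.

The edge $(8,4)$ cannot branch, by Lemma 3.4. A branching of $(9,6)$ would need $2j\in\mathbb Z$ and $-3/2<j<-1$. So both edges end with $j\ge-2$, at a disc which by Lemma 3.3 has constant centre. The same lemma forbids this.

There remains Case 8 with four roots of multiplicity $3$. Then $r$ has five distinct roots, although $\deg f=4$. ∎

**Proposition 4.3.** *If $150<\max\{\deg P,\deg Q\}<160$, then we are in Case 24.*

*Proof.* By Lemma 3.5, the degree $n\cdot d\cdot\frac{a+b}d$ is a product of three integers, each at least $3$. So it is $153$ or $156$, with $a+b\in\{39,51,52\}$ and $d\in\{3,4,13,17\}$.

If $d=3$, Lemma 3.5 gives $a+b\equiv1$ or $2\pmod4$, which fails for $39$ and $51$.

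If $d=4$, then $a+b=52$. For $\theta=4/3$, (3.5) gives $5a=56$. For $\theta=4$, the numerator and denominator of $\frac{a/4-1}{b/4-1}$ add up to the prime $11$, while those of $\frac{4-a_0}{4-b_0}$ add up to at most $7$. Both are impossible.

If $A_0$ is $(13,26)$ or $(17,34)$, the top ends at $j=-2$, contrary to Lemma 3.3.

Hence $A_0=(13,39)$, $(m,n)=(2,3)$ and $\sigma/\rho=(\mu-1)/(3\mu-1)$ with $2\le\mu\le12$. The remainder of $39$ modulo $\rho$ is less than $13/\mu$ only for $\mu=2,3,9$. These give $\rho=5,4,13$ and $\delta=4b_1-26$, $3b_1-13$, $9b_1-13$, respectively. Condition (3.2) holds only for $\mu=9$ and $b_1=3$. ∎

## 5. The intersection number

Put $N=\sum mnb\lambda$, summed over all major ends. This is the number $I_M$ of [GGHV2].

For a minor end $D$, let $h_D$ be the least common denominator of $j$ and the exponents of $\eta$. Put $e_D=-h_D(1+j)$ and $s=x^{-1/h_D}$. Then $P,Q\in\mathbb C[z,s]$ and $[P,Q]_{z,s}\doteq s^{e_D-1}$. Let $I_D$ be the length of $\mathbb C[z][[s]]/(P_z,Q_z)$.

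**Proposition 5.1.** *We have*
$$N-1=\sum_{D\text{ minor}}\frac{e_D+I_D}{h_D},\qquad I_D\le(e_D-1)\deg\gcd(P_D',Q_D').$$

Omitting $I_D$ gives the inequality $I_M\ge I_m$ of [GGHV2]. The bound on $I_D$, and its use through Lemma 5.2, appear in [R, Lemma 3].

*Proof.* The ideal $(P_z,Q_z)$ contains $s^{e_D-1}$. Filtering by powers of $s$ gives the bound.

Use the monic coordinates and put $M=\deg_yP$. Add a generic constant to $P$, so that $P_D$ is separable at every end. We compute $\deg_x\operatorname{Res}_y(P,P_y)$ in two ways.

At a root of $P$, the degree of $P_y$ is $1-n\lambda$ in a major end and $-j$ in a minor end. The sum is
$$M-N+\sum_{\rm minor}mb\,e_D/h_D .$$

Let $\beta$ be a root of $P_y$. If $\beta$ lies in a minor end, then $\deg P(\beta)=0$. Otherwise $\deg P(\beta)>0$, and $\frac d{dx}P(\beta)\doteq1/Q_y(\beta)$ gives $\deg P(\beta)=1-\deg Q_y(\beta)$. Since $P_y$ and $Q_y$ have no common zeros, $\sum_\beta\deg Q_y(\beta)=0$. Therefore
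$$\sum_\beta\deg P(\beta)=M-1+\sum_{\beta\text{ minor}}(\deg Q_y(\beta)-1)=M-1+\sum_{\rm minor}\frac{(mb-1)e_D-I_D}{h_D}.$$
Equating the two sums finishes the proof. ∎

**Lemma 5.2.** *Let $(m,n)=(2,3)$, and let $D$ be a branching as in Lemma 3.4(2) with $\kappa=\kappa(D)<1$. Let $E$ be a minor end in the closure of $U(D)$, with $\deg P_E=2b$. Then $\deg\gcd(P_E',Q_E')\le b-1$.*

*Proof.* Add constants to $P$ and $Q$, and a multiple of $P$ to $Q$, so that $\phi=P^{3/2}+\gamma P^{-1/2}$. Put $p=P_E$, $q=Q_E$ and $G=q^2-p^3-2\gamma p$. By (3.4), $\deg G=(1+\kappa)b$. Now
$$q\,(2pq'-3p'q)=pG'-3p'G-4\gamma pp'.\tag{5.1}$$
So $2pq'-3p'q$ is nonzero. Its degree is $b-1$ if $\gamma\ne0$, and $\kappa b-1$ if $\gamma=0$. ∎

**Proposition 5.3 (Cases 1, 6, 7, 15, 16, 21 and 24).** *These cases are impossible.*

*Proof.* Count the roots at each branching, using Lemma 3.4 in Case 15. Outside the top, the only edges not conjugate to those of the chain have the corners $(3,1)$ in Case 6, $(15/4,3)$ in Case 15 and $(5/4,1)$ in Case 16. They are minor and do not branch. Together with Remark 3.6 this determines all the ends. Proposition 5.1 and Lemma 5.2 give the following bounds, each of which is violated.

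| Case | $N-1$ | Minor ends $(b,e_D,h_D)$ | Upper bound for $N-1$ |
|---|---|---|---|
|1|20|$(8,5,2)$, or twice $(4,3,1)$|$33/2$, or $18$|
|7|23|$(9,3,1)$|19|
|15|15|$(12,2,1)$ and four times $(3,1,4)$|14|
|16|15|$(12,2,1)$ and four times $(1,1,4)$|14|
|21|35|$(7,5,1)$|29|
|24|17|$(13,2,1)$|14|

In Case 6 we have $N-1=15$, and the minor ends are $(11,2,1)$ and $(1,2,1)$. So $I_1+I_2=11$. At the second end (3.4) gives $\deg G\le1$. If $\gamma\ne0$, then (5.1) gives $I_1\le10$ and $I_2=0$. If $\gamma=0$, then $I_1\le2$ and $I_2\le1$. Both are contradictions. ∎

## 6. Residues

Call $H\in\mathbb C[x,y]$ *admissible* if $v_D(H)+1+j<0$ at every minor end $D$. This holds automatically at the ends where $v_D(H)\le0$.

Work in the monic coordinates and fix an integer $i\ge1$. For an end $D$, let $\operatorname{Res}_D$ be the coefficient of $x^{-1}(y-\eta)^{-1}$ in the expansion of $HP^{i/m}$ on the edge above $D$. Up to a nonzero normalizing factor, this is the two-dimensional residue of $HP^{i/m}dx\wedge dy$. Its vanishing can therefore be tested in any system of local parameters.

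**Proposition 6.1.** *If $H$ is admissible, then $\sum_{D\text{ major}}\operatorname{Res}_D=0$. Conjugate ends contribute equally. If $v_D(H)+(i+m+n)\lambda=0$, then $\operatorname{Res}_D$ is the coefficient of $z^{-1}$ in the expansion of $H_DP_D^{i/m}$ at infinity.*

*Proof.* The number of roots of $P$ in an end $D$ is a multiple of $m$. Hence $\prod_{\alpha\in D}(y-\alpha)^{i/m}$ is a Laurent series in $(y-\eta)^{-1}$ that converges outside $D$. The product of these series is the branch of $P^{i/m}$ that is monic at $y=\infty$, and this branch is Galois invariant.

Truncate the series, apply the residue theorem for rational functions, and pass to the limit. We find that the coefficients of $(y-\eta)^{-1}$ at all the ends add up to the coefficient of $y^{-1}$ at $y=\infty$. The latter is a polynomial in $x$. At a minor end the coefficient has degree at most $v_D(H)+j<-1$. Taking coefficients of $x^{-1}$ proves the relation. The last claim follows by substituting $y=\eta+zx^j$. ∎

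We also need a fact about sextics. Write a monic sextic as $p=A^2+2\beta$, with $A$ a monic cubic and $\deg\beta\le2$. Write $\beta^2=AL+\gamma$ with $\deg\gamma\le2$. The binomial series gives
$$A^3+3A\beta+\tfrac32L-p^{3/2}=-\tfrac32\,\gamma/A+\tfrac12\,\beta^3/A^3+O(z^{-7}).\tag{6.1}$$

**Lemma 6.2.** *Let $p$ and $q$ be monic of degrees $6$ and $9$, with $2pq'-3p'q$ nonzero of degree at most $1$. Write $p^{1/2}=\sum\nu_kz^{-k}$. Then $\nu_1\ne0$. If $p(0)=q(0)=0$, then $6\nu_1^2\ne5\nu_0\nu_2$.*

*Proof.* The series $q-p^{3/2}$ has degree $-4$ or $-5$, so it equals (6.1). Since $\nu_1$ is the coefficient of $z^2$ in $\beta$, we get $\gamma=\nu_1^3/3$. If $\nu_1=0$, then (6.1) is $O(z^{-6})$, a contradiction.

Rescale $z$ so that $\nu_1=3$. Then $AL=(\beta-3)(\beta+3)$. Rescaling $z$ by $\sqrt{-1}$ changes the sign of $\beta$, so we may assume $\beta-3=LZ/3$ with $Z=z+z_0$. Then $A=Z(\beta+3)/3$ and $\beta/A=3/Z+O(z^{-3})$. Hence $\nu_0=A(0)$ and $\nu_2=-3z_0$.

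If $p(0)=q(0)=0$, then at $z=0$ we have $A^2=-2\beta$ and $L=-\frac23A\beta$. Thus $\beta(0)^2=-27$, and $\nu_0\nu_2=18\beta(0)/(\beta(0)+3)$ is not real. ∎

**Proposition 6.3 (the families $F_2$, $F_9$ and $F_7$).** *For every $m\ge2$, the following chains are impossible:*

- *$(5,20),(7/5,2)$ with $n=2m-1$;*
- *$(7,21),(11/7,2)$ with $n=2m-1$;*
- *$(6,15),(7/3,4)$ with $n=4m-1$.*

*In particular, Cases 2, 10 and 19 are impossible.*

*Proof.* At the branching, $0$ is not a root, since it would lead to a major end with $l=1$. At the end of the chain $l\lambda=1/n$, and $lj$ has denominator $n$. So $P_D\doteq z^{n+1}+cz$, and $c\ne0$ by separability. We take $i=m-1$.

*The family $F_9$.* There is one conjugacy class of major ends. The polynomial $H=y$ is admissible, and $v_D(H)=-2n\lambda$. Thus $\operatorname{Res}_D\doteq c\ne0$, contrary to Proposition 6.1.

*The family $F_7$.* Again there is one class. By Remark 3.6 there are constants $a_0,a_1,a_2,\zeta$ such that
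$$\sigma=xy^2-a_0y^2-a_1y-a_2-y^{-1},\qquad \pi=y(\sigma^2-\zeta)\tag{6.2}$$
are bounded at the ends of the top. Hence $H=y\pi$ is an admissible polynomial. At the major end $H_D\doteq z^2$ and $v_D(H)=2(m-n)\lambda$. So again $\operatorname{Res}_D\doteq c\ne0$.

*The family $F_2$.* The polynomial $H=y^2$ is admissible and gives $\operatorname{Res}_D\doteq c$. So there must be a second class of major ends. At the branching we then have $r=g(W)^2$, where $W=z^5$ and
$$g=(W-W_1)(W-W_2)=W^2+g_1W+g_0 .$$

Near a root $z_1$ with $z_1^5=W_1$ we have $r\sim\varrho(z-z_1)^2$, where $\varrho=25z_1^8(W_1-W_2)^2$. By Lemma 3.1, $\varrho^{m+n}c^3$ has the same value for both classes. The residue is $\frac{m-1}mz_1^2\varrho^{m-1}c$. Up to a factor common to both classes, its cube is $z_1^6\varrho^{-2}$, and hence $W_1^{-2}$. So cancellation requires $|W_1|=|W_2|$.

On the other hand, $f\doteq z\,g(W)h(W)$ with $h=W+h_0$, and (3.3) says that $gh+5Wgh'-3Wg'h$ is constant. This gives $5h_0=3g_1$ and $g_1^2=5g_0$. Thus $W_1/W_2+W_2/W_1=3$, and $|W_1|\ne|W_2|$. ∎

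**Proposition 6.4 (Cases 5, 12 and 22).** *These cases are impossible.*

*Proof.* *Case 22.* At the first branching, the nonzero roots outside the class of the chain are minor. The root $0$ would have corner $(3,5)$ or $(4,10)$, which Lemma 3.5 excludes. So there is one class of major ends, with $\lambda=1/20$.

Take $i=1$ and $H=y(Xy^5-1)$, with $X$ as in Remark 3.6. Then $H$ is admissible, $H_D$ is constant and $v_D(H)=-6\lambda$. Lemma 6.2 gives $\operatorname{Res}_D\doteq\nu_1\ne0$, a contradiction.

*Cases 5 and 12.* In Case 12, by (3.2), the classes of roots at the branching have multiplicities $(3,1,1,1,1)$ or $(3,3,1)$. In both cases, every major end has $l\lambda=1/4$ and
$$P_D\doteq p=z^9+cz^5+c'z,\qquad c'\ne0 .$$
By Lemma 3.1, the coefficient of $z^{-4}$ in $p^{4/3}$ vanishes. This means that $54c'^2-36c^2c'+5c^4=0$. Hence $c\ne0$, and the coefficient of $z^{-8}$ in $p^{4/3}$ is $-\frac2{3^7}(3\pm\sqrt6)c^5$.

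Take $i=1$, with $H=y$ in Case 5 and $H=y^2$ in Case 12. Then $H$ is admissible, $v_D(H)=-8\lambda$ and $\operatorname{Res}_D\doteq c$. This leaves only Case 12 with
$$r=(W-W_1)^3(W-W_2)^3(W-W_3),\qquad W=z^4 .$$

Argue as for $F_2$. Now $\varrho=64z_1^9(W_1-W_2)^3(W_1-W_3)$, the number $\varrho^7c^5(3\pm\sqrt6)$ is the same for both classes, and the residue is $z_1^2\varrho c/3$. Put
$$\chi=\frac{W_1(W_1-W_3)}{W_2(W_2-W_3)}.$$
Taking fifth powers, we see that cancellation requires $|\chi|^2\in\{1,\,5\pm2\sqrt6\}$.

In (3.3), $f$ is $z(W-W_1)(W-W_2)(W-W_3)$ times a quadratic in $W$. Substitute $w=(W-W_1)/(W-W_2)$. Then $d(fr^{-3/4})=r^{-3/4}dz$ becomes
$$d\big(w^{-5/4}g^{1/4}h\big)\doteq(w-1)^4w^{-9/4}g^{-3/4}dw,$$
where $g=w^2+g_1w+\chi$ and $h=h_2w^2+h_1w+h_0$. After scaling $h$, this reads
$$4wgh'+(wg'-5g)h=5(w-1)^4 .$$
The coefficients of $w^4$, $1$ and $w^2$ give $h_2=1$, $h_0=-1/\chi$ and $\chi+1/\chi=10$. So $|\chi|^2=(5\pm2\sqrt6)^2$, a contradiction. ∎

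**Proposition 6.5 (Cases 9 and 14).** *These cases are impossible.*

*Proof.* At the last branching, (3.2) shows that the roots outside the class of the chain are simple and nonzero. So there is one class of major ends. Put $s=1/y$ and
$$w=y^3(x-a_0-a_1y^{-1}-a_2y^{-2})-1 .$$

*Step 1. The constants $a_i$ and $\zeta$ can be chosen so that $H_1=y(w^2-\zeta y)$ is admissible and, if $\zeta\ne0$, so is $H_2=w(w^2-\zeta y)^2$.*

Below the last branching both polynomials are bounded. In Case 14 the other minor ends have $(v_D(w),j)=(0,-3)$ in the top, and $(1,-4)$ with $y$ bounded. So $\zeta=0$ works.

In Case 9 we have $r=r_0^3$ throughout the top. At its first branching $\deg r_0=4$, so $j\in(-11/4,-1)$ has denominator at most $4$. By Lemma 3.2(2), $b'(1+j)/(11+4j)$ is an integer for some multiplicity $b'\le3$ of $r_0$. Hence $j\in\{-2,-5/2,-8/3\}$.

By the same lemma, the only possible second branching splits a triple root of $r_0$ into three simple roots at $j=-5/2$. Take the $a_i$ from the centres, following the triple root if there is one. The possibilities are as follows.

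| First branching of the top | $(v_D(w),j)$ at the ends |
|---|---|
|none|$(1/4,-11/4)$|
|$j=-8/3$, simple roots|$(\le1/3,-3)$|
|$j=-2$, multiplicities $3$ and $1$|$(1,-5)$, and either $(0,-3)$ or $(\le1/2,-4)$|
|$j=-5/2$, $r_0=z^2(z^2-c)$|$(0,-3)$ and $(1/2,-7/2)$|
|$j=-5/2$, $r_0=(z^2-c)^2$|$(1/2,-3)$|

In the first four rows $\zeta=0$ works. In the last row take $\zeta=c$. Then $v_D(w^2-\zeta y)=1/2$, so $v_D(H_1)=v_D(H_2)=3/2$, as required.

*Step 2. The first two terms of $P$ at the major end.*

We have $P,Q\in\mathbb C[s^{\pm1},w]$ and $[P,Q]_{s,w}\doteq s$. Also $P=C^2s^6+\cdots$, where $C=w^8g(w)$ and $g$ is a separable quartic with $g(0)\ne0$. The major end is given by the weights $(3,-1)$ on $(s,w)$. With $\tau=sw^3$,
$$P=w^{-2}p(\tau)+w^{-1}p_1(\tau)+\cdots,\qquad Q=w^{-3}q(\tau)+w^{-2}q_1(\tau)+\cdots .$$
All four polynomials vanish at $0$, and $\deg p_1\le\deg p=6$. The Jacobian condition gives
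$$2pq'-3p'q=c_0\tau\quad(c_0\ne0),\qquad 2pq_1'-2p'q_1+p_1q'-3p_1'q=0 .$$

It follows that $h=2pq_1-3qp_1$ satisfies $ph'-2p'h=-2c_0\tau p_1$. Subtract a multiple of $p^2$ from $h$ so that $\deg h\ne12$. Comparing degrees then gives $\deg h\le2$. Since $\tau^2\mid h$, we get $p_1=\epsilon(p-\tau p')$ for some constant $\epsilon$. Therefore
$$P^{1/2}\doteq w^{-1}\sum\nu_k\tau^{-k}+\frac\epsilon2\sum(2k+1)\nu_k\tau^{-k}+\text{terms of negative weight},$$
with $\nu_k$ as in Lemma 6.2.

*Step 3. The contradiction.*

By Proposition 6.1, the coefficient of $s^{-1}w^{-1}$ in $sHP^{1/2}$ vanishes for every admissible $H$. Thus
$$3\epsilon\nu_1=2\zeta\nu_0,\qquad\text{and, if }\zeta\ne0,\qquad 5\epsilon\nu_2=4\zeta\nu_1 .$$
Lemma 6.2 forces $\zeta=\epsilon=0$. Hence $p_1=0$, and so $g'(0)=0$.

Put $u=1/w$. Then $u^4g(1/u)\doteq\tilde g=u^4+g_2u^2+g_3u+g_4$, with $g_4\ne0$. At the last branching $z^3=w+1$, and $fr^{-2/3}\doteq\tilde g^{1/3}k(u)$ with $\deg k\le3$. Equation (3.3) becomes
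$$3\tilde gk'+\tilde g'k\doteq u^6 .$$
So we may take $k=u^3+k_2u+k_3$, and
$$11g_2+7k_2=10g_3+4k_3=9g_4+5g_2k_2=4g_3k_2+2g_2k_3=3g_4k_2+g_3k_3=0 .$$
The third and fifth equations give $g_2g_3\ne0$. The other three give $g_2g_3=0$. ∎

## 7. The case $(7,35)$

**Proposition 7.1 (Case 3).** *This case is impossible.*

*Proof.* Use (3.6), and let $u=t-s^2-c_1s-c_0$ be infinitesimal at the major end. The branching and the major end are given by the weights $(1,2)$ and $(3,-2)$ on $(s,u)$. So each monomial $s^iu^k$ of $P$ satisfies $i+2k\le28$ and $3i-2k\le4$. Thus $P\doteq u^{10}s^8+\cdots$, and the mean of its roots in $s$ has the form $c/u+c'$. Put $\sigma=s-c/u-c'$. This change preserves the weights $(3,-2)$.

We have $x=s^5u+h(s)$, with $h$ monic of degree $7$. Work over the Puiseux series in $1/u$. The conditions $|x|\le1$ and $|y|<1$ define two discs in the $s$-line, of radius $|u|^{-3}$, near $\pm\sqrt{-u}$. On them $P$ is bounded. Each contains four roots of $P$, because $\deg P(x,0)=4$. Hence $\iota:\sigma\mapsto-\sigma$ interchanges the two discs, and the odd part of $P$ is bounded on them.

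Suppose this odd part has leading term $a(u)\sigma^{2i+1}$. As $\sigma^2$ ranges over a disc of radius $|u|^{-5/2}$, we get $\deg a\le(5i-1)/2$. The weights $(3,-2)$ give $\operatorname{ord}_0a\ge3i$, which is incompatible with this. So $P$ is even in $\sigma$.

The bracket of $P$ with the odd part of $Q$ is a multiple of the even part of $s^3$, so it has degree at most $2$ in $\sigma$. A leading term $a(u)\sigma^k$ of the odd part of $Q$ would therefore satisfy $a\doteq u^{5k/4}$, which is impossible for odd $k$. So $Q$ is even as well. Then $s^3$ is odd in $\sigma$, and $\sigma=s$.

Finally, $\iota^*x=-x+h(s)+h(-s)$ is bounded on the discs, so $h(s)+h(-s)$ is a constant $c''$. Thus $P(c''-x,-y)=P(x,y)$. It follows that $(c''/2,0)$ is a critical point of $P$, contrary to the Jacobian condition. ∎

## 8. Systems of polynomial equations for $(7,21)$, $(6,15)$ and $(12,36)$

**Proposition 8.1 (Case 11).** *This case is impossible.*

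*Proof.* Use (3.6), and let $u=s-t^2-c_1t-c_0$ be infinitesimal at the major end. The branching and the end have weights $(1,2)$ and $(5,-1)$ on $(t,u)$. So $P=u^6t^2+P_1(u)t+P_0(u)$ with $u\mid P_1$ and $\deg P_1\le6$, and $\deg_tQ=5$.

Put $w=1/u$, $h=-P_1/(2u^6)$ and $\tau=u^3(t-h)$. Then $h\in\mathbb C[w]$ has degree at most $5$, and
$$P=\tau^2+\Delta,\qquad\Delta=P_0-u^6h^2 .$$
Separability at the major end gives $\deg_w\Delta=4$. Moreover $t=w^3\tau+h$, and
$$[P,Q]_{\tau,w}=16k\,\big(w(t^2+c_1t+c_0)+1\big),\qquad k\ne0 .$$

Compare the even powers of $\tau$. After scaling $Q$ and adding a constant to $P$, the odd part of $Q$ is $\tau^5+\frac52\Delta\tau^3+(\frac{15}8\Delta^2+kw^8+c)\tau$, and
$$-\Delta'\big(\tfrac{15}8\Delta^2+kw^8+c\big)=16k\,\big(w(h^2+c_1h+c_0)+1\big).\tag{8.1}$$
Hence $\Delta$ has no pole at $w=0$, say $\Delta=\sum_{i=0}^4d_iw^i$.

Since $h^2=-w^6\Delta+O(w^6)$ at infinity, the polynomial $\Delta'(\frac{15}8\Delta^2+kw^8)-16kw^7\Delta$ has degree at most $7$. The coefficient of $w^{11}$ gives $\frac{15}8d_4^2=3k$. The next three coefficients give, in turn, $(8+4i)kd_i=0$ for $i=3,2,1$. So $\Delta'(0)=0$, which contradicts (8.1) at $w=0$. ∎

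**Proposition 8.2 (Case 20).** *This case is impossible.*

*Proof.* Take $\sigma$ and $\pi$ as in (6.2), and put $s=1/y$. On the normal surface $s\pi=\sigma^2-\zeta$, the components of $s=0$ are the ends of the top. Hence $P,Q\in\mathbb C[s,\sigma,\pi]\subset\mathbb C[\sigma,\pi^{\pm1}]$.

The branching and the major end have weights $(1,1)$ and $(3,-1)$ on $(\sigma,\pi)$. At the branching, $P$ has leading form $\pi^6(\sigma+\pi)^3$. At the end, $P$ has weight $3$. So $\deg_\sigma P=3$, and likewise $\deg_\sigma Q=7$. A pole along $\pi=0$ would have a leading coefficient divisible by $\sigma^2-\zeta$, and hence weight at least $7$. Thus $P\in\mathbb C[\sigma,\pi]$.

Put $u=1/\pi$ and complete the cube:
$$P=\tau^3+3a\tau+3b,\qquad\tau=\pi^2\sigma+\xi,\qquad\xi=\sum_{i=0}^4\xi_iu^{1-i},\quad\xi_4\ne0 .$$
The line $y=0$ defines a disc in the $\tau$-line over $\mathbb C((u))$ on which $P$ is bounded. It contains all three roots of $P$, because $\deg P(x,0)=3$. So $a$ and $b$ have no pole at $u=0$, and we can write $a=\sum_{i\le2}a_iu^{2-i}$ and $b=\sum_{i\le3}b_iu^{3-i}$. Also
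$$[P,Q]_{\tau,u}\doteq u^6(\tau-\xi)^2-\zeta u^2 .$$

Expand, after scaling $Q$,
$$Q=\sum_{i=1}^7c_iP^{i/3}+T_0-T_1P^{-1/3}-T_2P^{-2/3}+\cdots,\qquad c_7=\tfrac37,\quad c_5=\tfrac35\gamma .$$
The Jacobian has degree $2$ in $\tau$. So the $c_i$ are constants, and the Jacobian equals $3T_0'(\tau^2+a)-3T_1'\tau-3T_2'$. Hence, for some $k\ne0$,
$$T_1'=2ku^6\xi,\qquad T_2'=ku^6(a-\xi^2)+k\zeta u^2,\qquad \xi^3+3a\xi+3b=O(1)\ \text{ at }u=\infty.\tag{8.2}$$
The last condition holds because $P|_{\sigma=0}\in\mathbb C[\pi]$. Since $Q$ is a polynomial in $\tau$, the binomial series gives
$$\begin{aligned}T_1&=6ab^2-a^4+\gamma(3b^2-a^3)+4c_4ab+2c_2b+c_1a,\\ T_2&=2b^3-4a^3b-3\gamma a^2b+c_4(2b^2-\tfrac43a^3)-c_2a^2+c_1b .\end{aligned}$$

We compare the coefficients in (8.2), starting with the highest power of $u$. If $\xi_0=0$, then $a_0=b_0=0$, contrary to separability at the major end. So we rescale $u$ to get $\xi_0=1$. The leading coefficients give
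$$b_0=-a_0-\tfrac13,\qquad k=4(6a_0b_0^2-a_0^4),\qquad(a_0+1)^2(6a_0^3-3a_0-1)=0 .$$
Separability excludes $a_0=-1$.

The cubic is irreducible, so $\mathbb Q(a_0)$ has a prime over $19$ at which $a_0\equiv3$. Then $b_0\equiv3$ and $k\equiv1$. We compute ranks modulo this prime. At order $i=1,2$ the equations are linear, and they reduce to
$$4\xi_i+a_i+b_i=0,\qquad(8-i)(3a_i-6b_i)=2\xi_i,\qquad(9-i)(3b_i-a_i-5\gamma_i)=a_i-2\xi_i,$$
where $\gamma_1=0$ and $\gamma_2=\gamma$. Both systems have rank $3$. So $a_1=b_1=\xi_1=0$, and $(a_2,b_2,\xi_2,\gamma)$ is $b_2$ times a vector congruent to $(5,1,8,1)$.

At order $4$, the first two equations of (8.2) are linear in $b_2^2$ and $\xi_4$. They reduce to
$$16b_2^2=2\xi_4,\qquad-20b_2^2=-64b_2^2-2\xi_4 .$$
These are independent modulo $19$. Hence $\xi_4=0$, a contradiction. ∎

**Proposition 8.3 (Case 17).** *This case is impossible.*

*Proof.* *Step 1. Coordinates.*

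Use (3.6), and let $u=s-t-c$ be infinitesimal at the second branching. The two branchings and the end of the chain have weights $(1,1)$, $(4,-1)$ and $(3,-1)$ on $(t,u)$. At the second branching, the leading form of $P$ is $\big(t^2u^5(tu^4+c')\big)^2$ with $c'\ne0$. The last factor gives a second class of major ends, with corner $(12/16,1)$.

Put $w=1/u$. Choose $\xi=u^3t+\alpha_2u^2+\alpha_1u$ bounded on the line $y=0$. Then $(\xi,w)$ are local coordinates along that line, so $P,Q\in\mathbb C[\xi,w]$. Also $[P,Q]_{\xi,w}\doteq w^4\xi+g(w)$ for some $g$. After rescaling, $P$ has total degree $6$ and leading form $\xi^4(\xi+w)^2$.

Over $\mathbb C((1/w))$, the major ends are the disc $|\xi|\le1$ and a disc near $\xi=-w$. They contain four and two roots of $P$, respectively. On both $|P|\le|w|^2$, by (3.2).

Write $P=A^2+2\beta$ as in (6.1). The polynomial $A$ is $P^{1/2}$ minus its principal parts at the two discs. Therefore $|A|\le|w|$ and $|\beta|\le|w|^2$ on both discs. After translating $\xi$ and $w$ by constants, this gives
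$$A=\xi^3+w\xi^2+a\xi+f,\qquad\beta=d\xi^2+(wd+h)\xi+v .$$
Here $a$ is constant and $f=ew+b$. The polynomials $d,h\in\mathbb C[w]$ have degree at most $1$, and $v\in\mathbb C[w]$ has degree at most $2$.

*Step 2. The equations.*

By Lemma 3.4(2) we can normalize $\phi=P^{3/2}$ at the second branching. Then $Q-P^{3/2}$ has total degree $1$, so
$$Q=P^{3/2}+\sum_{i=-3}^1c_iP^{i/6}+T(w)P^{-2/3}+\cdots .$$
The Jacobian condition shows that the $c_i$ are constants and that $T'\doteq(w-w_0)^4$. We may take $c_0=0$. Then $Q=A^3+3A\beta+\frac32L+c_1(\xi+w/3)$.

Multiply (6.1) by $A$. For suitable constants $K,k_1,k_2,k_3$ we obtain
$$\beta^2-AL=\frac{\beta^3}{3A^2}+243K\Big(A^{4/3}-A\big(\xi+\tfrac w3\big)+\tfrac13\beta A^{-2/3}\Big)+k_1A^{2/3}+k_2A^{1/3}+k_3-\frac{2T}{3\xi}+O(\xi^{-2}),$$
where $L=d^2\xi+wd^2+2dh$. Take the coefficient of $\xi^2$, then that of $\xi$ minus $w$ times that of $\xi^2$, and then those of $1$ and $\xi^{-1}$. This gives
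$$h^2+2dv-ad^2=K(81a-27w^2)+k_1,\tag{8.3}$$
$$2hv-fd^2-2adh-wh^2=K(15w^3-54aw+81f)-\tfrac13k_1w+k_2,\tag{8.4}$$
$$v^2-f(wd^2+2dh)=K(5w^4-36aw^2+27wf)-\tfrac19k_1w^2+\tfrac13d^3+O(w),\tag{8.5}$$
$$2T=wd^3+3d^2h+K(-8w^5+60aw^3-108w^2f)+\tfrac4{27}k_1w^3+O(w^2).\tag{8.6}$$

Let $\mu$ and $h_1$ be the coefficients of $w$ in $d$ and $h$, and let $v_2$ be that of $w^2$ in $v$. Put $B=\xi^2+e$. The leading coefficients of $P$ and $Q$ with respect to $w$ are
$$B^2+2(\mu\xi+v_2)\qquad\text{and}\qquad B^3+3B(\mu\xi+v_2)+\tfrac32\mu^2 .$$
They have a common root, because $P$ and $Q$ are polynomials in $u$ and $t$. The first is not a square, by Lemma 3.1. Hence $\mu\ne0$.

Now (8.3) gives $v_2=0$, and the common root gives $64e^3=3\mu^2$. The leading coefficients of (8.4) and (8.5) give $5K=-e\mu^2$ and $h_1^2=2e\mu^2$. Rescale $(\xi,w)$ so that $h_1=\mu$. Then
$$e=\tfrac12,\qquad\mu^2=\tfrac83,\qquad K=-\tfrac{\mu^2}{10}.$$

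Write $d=\mu(w+p)$, $h=\mu(w+r)$, $v=\mu(v_1w+v_0)$ and $k_1=\mu^2k$. The next coefficients of (8.3)–(8.5) give
$$b=-p-1-\tfrac\mu3,\qquad v_1=\tfrac{11}5+\tfrac\mu6-r,\qquad a=2v_1-\tfrac{17}{10},\qquad v_0=p(a-v_1)-r .$$
The coefficients of $1$ in (8.3), of $w$ in (8.4) and of $w^2$ in (8.5) give
$$\begin{aligned}r^2+2pv_0-ap^2&=k-\tfrac{81}{10}a,\\ 2v_0+2rv_1-\tfrac12p^2-2bp-2a(p+r)-r^2&=\tfrac{27}5a-\tfrac{81}{20}-\tfrac k3,\\ v_1^2-\tfrac12p^2-p-r-2b(p+1)&=\tfrac{18}5a-\tfrac{27}{20}-\tfrac k9+\mu p .\end{aligned}\tag{8.7}$$
Since $T'$ is a fourth power, the three highest coefficients of (8.6) give
$$3\mu(p+1)-6a+\tfrac{27}5+\tfrac4{27}k=\tfrac12\mu^2 .\tag{8.8}$$

*Step 3. The system has no solution.*

Choose a valuation of $\mathbb C$ over $19$ for which $\mu\equiv3$. Eliminating $k$ turns (8.7) into three quadratic equations in $p$ and $r$. Reducing the coefficients, (8.8) becomes $k=p-5r-2$, and (8.7) becomes
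$$r^2-2pr+4p^2=p-4r-1,\qquad r^2+2pr-8p^2=-4p+5r-5,\qquad r^2-8p^2=2-7r .$$
The three quadratic parts are linearly independent modulo $19$. Hence $p$ and $r$ are integral at this valuation, and their residues satisfy
$$p^2=-5p+6r-4,\qquad pr=-2p+6r+6,\qquad r^2=-2p+3r+8 .$$

The identity $r\cdot p^2=p\cdot pr$ gives $6p+2r+7=0$. The identity $p\cdot r^2=r\cdot pr$ gives $p-6r-10=0$, and hence $6p+2r-3=0$. These equations are incompatible modulo $19$. ∎

This completes the proof of Theorem 2.1.

## References

[FJ] C. Favre and M. Jonsson, *The valuative tree*, Lecture Notes in Math. 1853, Springer, 2004.

[GGV1] J. A. Guccione, J. J. Guccione and C. Valqui, *On the shape of possible counterexamples to the Jacobian Conjecture*, J. Algebra 471 (2017), 13–74.

[GGV2] J. A. Guccione, J. J. Guccione and C. Valqui, *The two-dimensional Jacobian Conjecture and the lower side of the Newton polygon*, preprint.

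[GGV3] J. A. Guccione, J. J. Guccione and C. Valqui, *A system of polynomial equations related to the Jacobian Conjecture*, arXiv:1406.0886.

[GGHV1] J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, *Some algorithms related to the Jacobian Conjecture*, arXiv:1708.07936.

[GGHV2] J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, *The Jacobian Conjecture: Approximate roots and intersection numbers*, arXiv:1708.09367.

[GGHV3] J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, *Increasing the degree of a possible counterexample to the Jacobian Conjecture from 100 to 108*, arXiv:2204.14178.

[H] R. Heitmann, *On the Jacobian conjecture*, J. Pure Appl. Algebra 64 (1990), 35–72.

[K] O.-H. Keller, *Ganze Cremona-Transformationen*, Monatsh. Math. Phys. 47 (1939), 299–306.

[M] T. T. Moh, *On the Jacobian conjecture and the configurations of roots*, J. Reine Angew. Math. 340 (1983), 140–212.

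[N] T. Nguyen, *From degree 104 to degree 107 in the two-dimensional complex Jacobian conjecture*, arXiv:2612.42914.

[R] M. Rychlik, *Two Laurent polynomial obstructions at degrees (72,108)*, arXiv:2612.35861.

[X] Y. Xu, *Intersection numbers and the Jacobian Conjecture*, arXiv:1604.07683.
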